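\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Testing chordal graphs with a nearly linear sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the query complexity of testing chordality up to a polylogarithmic
  factor. If a graph is $\epsilon$-far from being chordal, then a random set of
  $O(\epsilon^{-1}\ln^2(1/\epsilon))$ of its vertices contains an induced cycle of
  length at least four with probability at least~$1/2$. The previous bound, due to
  de Joannis de Verclos, was $O(\epsilon^{-37})$. We also show that
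  $O(\epsilon^{-1})$ vertices are not enough: one needs
  $\Omega(\epsilon^{-1}\ln\ln(1/\epsilon)/\ln\ln\ln(1/\epsilon))$ of them.
\end{abstract}

\section*{Introduction}

A \emph{hole} is an induced cycle of length at least four, and a graph without
holes is \emph{chordal}. An $n$-vertex graph is \emph{$\epsilon$-far} from being
chordal if it differs on at least $\epsilon n^2$ pairs from every chordal graph
with the same vertices. Let $q(\epsilon)$ be the least integer~$q$ such that, in
every such graph with $n\geq q$, a uniformly random set of~$q$ vertices contains a
hole with probability at least~$\frac12$. As in~\cite{dJ}, we call $q(\epsilon)$
the \emph{query complexity} of chordality. It counts vertices, and is also known as
the sample complexity.

That $q(\epsilon)$ is finite is a special case of the theorem of Alon and Shapira
on hereditary properties~\cite{AS}. Gishboliner and Shapira~\cite{GS} obtained a
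bound exponential in a power of~$1/\epsilon$ and conjectured a polynomial one. Their
conjecture was settled by de Joannis de Verclos~\cite{dJ}, who proved that
$q(\epsilon)=O(\epsilon^{-37})$. To our knowledge, this has remained the best bound.
Two related results have appeared since. Fiat and Ron~\cite{FR} gave an efficient
algorithm to estimate the distance to chordality, and Gishboliner and
Tomon~\cite{GT} proved a polynomial removal lemma for the property of an ordered
graph that its order is a perfect elimination order. We refer to~\cite{survey} for a
survey.

For $k$-colorability and similar partition properties, the dependence on
$1/\epsilon$ is nearly linear, by results of Sohler~\cite{Sohler} and of Blais and
Seth~\cite{BS1,BS2}. We prove that the same holds for chordality.

\begin{thm}\label{thm:upper}
  As $\epsilon\to0$, it holds that
  $q(\epsilon)=O\bigl(\epsilon^{-1}\ln^2(1/\epsilon)\bigr)$.
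\end{thm}

A blow-up of~$C_4$ with one small part gives $q(\epsilon)=\Omega(\epsilon^{-1})$,
so the exponent in Theorem~\ref{thm:upper} is optimal. One might expect that
$q(\epsilon)=\Theta(\epsilon^{-1})$. Our second result shows that this is false.

\begin{thm}\label{thm:lower}
  As $\epsilon\to0$, it holds that
  \[
    q(\epsilon)=\Omega\left(\frac1\epsilon\cdot
      \frac{\ln\ln(1/\epsilon)}{\ln\ln\ln(1/\epsilon)}\right).
  \]
\end{thm}

Thus $\epsilon\,q(\epsilon)$ tends to infinity, at most polylogarithmically fast. We
do not determine its exact order.

From~\cite{dJ} we keep the plan of reading a tree representation off a sample, and
of repairing the graph along each edge of this tree as an $M_2$-free bipartite
graph. Much of the exponent~$37$ is due to a union bound over all representations of
the sample. We avoid it by building one path of the tree at a time, as in a heavy
path decomposition~\cite{ST}. The path leads to a balanced clique
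separator~\cite{GRE}, and the parts that hang from it are treated recursively with
new samples. Our union bounds then range over at most five sampled vertices. The idea
of covering all cliques by a few almost complete sets belongs to the container
method, which was brought to property testing in~\cite{BS1}.

\subsubsection*{Structure of the paper}

Section~\ref{sec:near} fixes the setting and studies sets that are almost cliques.
Section~\ref{sec:M2} shows how to repair a bipartite graph that is nearly
$M_2$-free. Section~\ref{sec:split} relates sparse cuts to the components of a
sample, and Section~\ref{sec:sep} constructs a path of separators in a chordal
graph. These tools are combined in Lemma~\ref{lem:step} of
Section~\ref{sec:step}, which is the core of the argument. Theorem~\ref{thm:upper}
follows from it by induction in Section~\ref{sec:upper}. The construction for
Theorem~\ref{thm:lower} is in Section~\ref{sec:lower} and can be read independently.

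\section{Samples and near-cliques}\label{sec:near}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and
$N(A)$ for the set of vertices outside~$A$ that have a neighbor in~$A$. A
\emph{non-neighbor} of~$v$ is a vertex outside~$N[v]$. Two disjoint sets are
\emph{complete} (respectively \emph{anticomplete}) to each other if all
(respectively none) of the pairs between them are edges. A vertex is
\emph{simplicial} if its neighborhood is a clique; such a vertex lies on no hole. We
use freely the following classical facts~\cite{Dirac,Gavril}. Every non-empty
chordal graph has a simplicial vertex. Interval graphs and split graphs are chordal.
Chordality is preserved by replacing vertices with cliques, and by gluing two graphs
along a clique.

Until the end of Section~\ref{sec:step}, we fix a graph $G=(V,E)$ with $n=mh$
vertices, where $h\geq m$ are integers and~$m$ exceeds a suitable absolute constant.
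A \emph{sample} is a random subset of~$V$ containing each vertex independently with
probability~$1/h$, so its expected size is~$m$. We assume the following.
\begin{itemize}
\item[(H)] The union of three independent samples induces a chordal graph with
  probability at least $1-10^{-5}$.
\end{itemize}
We set
\[
  d=\lceil 10^4\,h\ln m\rceil .
\]
Implicit constants are absolute, and $o(1)$ refers to $m\to\infty$. Our goal is to
make~$G$ chordal by changing $O(dn\ln m)$ pairs.

\begin{lemma}\label{lem:janson}
  Let~$\Gamma$ be a graph on a subset of~$V$, and let~$\pi$ be the probability that
  a sample contains no edge of~$\Gamma$.
  \begin{enumerate}[(i)]
  \item If~$\Gamma$ has maximum degree at most~$h$ and has $\mu h^2$ edges, then
    $e^{-2\mu}\leq\pi\leq e^{-\mu/6}$.
  \item If $\pi\geq e^{-\lambda}$, then there is a set~$W$ of at most $12\lambda h$
    vertices such that $\Gamma-W$ has maximum degree at most~$h$ and at most
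    $6\lambda h^2$ edges.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Harris's inequality gives $\pi\geq(1-h^{-2})^{\mu h^2}\geq e^{-2\mu}$. The
  expected number of edges in the sample is~$\mu$, so Janson's
  inequality~\cite[Chapter~2]{JLR} gives $\pi\leq\exp(-\mu^2/(2\bar\Delta))$. Here
  $\bar\Delta$ is the expected number of ordered pairs of intersecting, possibly
  equal, edges in the sample. We have
  $\bar\Delta\leq\mu+\mu h^2\cdot2h\cdot h^{-3}=3\mu$.

  (ii) Let~$\Gamma'$ be a maximal spanning subgraph of~$\Gamma$ with maximum degree
  at most~$h$. By~(i), it has at most $6\lambda h^2$ edges. Let~$W$ be the set of its
  vertices of degree~$h$, so that $|W|\leq12\lambda h$. By maximality, $\Gamma-W$ is a
  subgraph of~$\Gamma'$.
\end{proof}

\begin{definition}
  A set $K\subseteq V$ is a \emph{near-clique} if each of its vertices has at
  most~$h$ non-neighbors in~$K$.
\end{definition}

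Subsets of near-cliques are near-cliques. Because of~(H), a near-clique has very few
non-edges, however large it is.

\begin{lemma}\label{lem:near}
  A near-clique~$K$ contains at most $3h^2$ non-edges. Consequently, a sample
  meets~$K$ in a (possibly empty) clique with probability at least~$e^{-6}$.
\end{lemma}
\begin{proof}
  Suppose that~$K$ contains more than $3h^2$ non-edges. By
  Lemma~\ref{lem:janson}(i), a sample contains one of them, say~$ab$, with
  probability at least $1-e^{-1/2}$. Remove from~$K$ the non-neighbors of~$a$ and
  of~$b$. These are at most~$2h$ vertices, including~$a$ and~$b$, so more than~$h^2$
  non-edges remain. A second sample contains one of them with probability at least
  $1-e^{-1/6}$, and the two non-edges then induce a~$C_4$. This contradicts~(H). The
  second assertion follows from Lemma~\ref{lem:janson}(i).
\end{proof}

Given a linear order on~$V$, let $N^+[v]$ consist of~$v$ and its neighbors that come
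after~$v$. Every non-empty clique is contained in $N^+[v]$, where~$v$ is its first
vertex. The next lemma makes these sets almost complete.

\begin{lemma}\label{lem:containers}
  There is a linear order on~$V$ such that each set $N^+[v]$ contains a
  near-clique~$\kappa(v)$ with $|N^+[v]\setminus\kappa(v)|\leq d$.
\end{lemma}
\begin{proof}
  We choose the vertices one by one. Let~$U$ be the set of those not yet chosen. If
  $|U|\leq d$, any of them can come next. Otherwise, for a sample~$X$, the graph
  $G[X\cap U]$ is non-empty and chordal with probability at least~$\frac12$. Its
  expected number of simplicial vertices is therefore
  \[
    \frac1h\sum_{v\in U}\mathbf P\bigl(X\cap U\cap N(v)\text{ is a clique}\bigr)
    \geq\frac12 .
  \]
  Hence one of these probabilities is at least $1/(2m)$, and we let the corresponding
  vertex~$v$ come next. By Lemma~\ref{lem:janson}(ii), applied to the complement of
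  $G[U\cap N(v)]$, removing at most $12h\ln(2m)\leq d$ vertices from $U\cap N[v]$
  leaves a near-clique.
\end{proof}

We fix this order and the sets~$\kappa(v)$. We also need to control the pairs of
vertices that tend to create a hole with a given set. Let~$X$ and~$X'$ be independent
samples.

\begin{definition}
  A set $S\subseteq V$ is \emph{good} if $S\cup X\cup X'$ contains a hole with
  probability at most~$\frac16$. The \emph{conflict graph}~$\Gamma_S$ is the graph
  on~$V$ whose edges are the pairs~$uu'$ such that $S\cup X\cup\{u,u'\}$ contains a
  hole with probability at least~$\frac13$.
\end{definition}

\begin{lemma}\label{lem:conflict}
  A sample is good with probability at least $1-6\cdot10^{-5}$. If~$S$ is good, then
  $G[S]$ is chordal, and there is a set~$W_S$ of at most $12h$ vertices such that
  $\Gamma_S-W_S$ has maximum degree at most~$h$ and at most $6h^2$ edges.
\end{lemma}
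\begin{proof}
  The first assertion follows from~(H) and Markov's inequality. If~$S$ is good, then
  clearly it contains no hole, and~$X'$ contains an edge of~$\Gamma_S$ with
  probability at most $\frac16/\frac13=\frac12$. Apply Lemma~\ref{lem:janson}(ii)
  with $\lambda=1$.
\end{proof}

Fix such a set~$W_S$ for every good~$S$. For $D\subseteq V$, let $\nu(D)$ be the
expected number of edges of $\Gamma_S[D\setminus W_S]$, where~$S$ is a sample and
this number is taken to be zero if~$S$ is not good. Then
\begin{equation}\label{eq:nu}
  \nu(V)\leq6h^2
  \qquad\text{and}\qquad
  \sum_j\nu(D_j)\leq\nu(D)
\end{equation}
whenever $D_1,D_2,\dots$ are disjoint subsets of~$D$.

\section{Nearly \texorpdfstring{$M_2$}{M2}-free graphs}\label{sec:M2}

A bipartite graph with parts~$B$ and~$Y$ is \emph{$M_2$-free} if it has no induced
matching of size two. Equivalently, there are real numbers $\alpha(u)$ for $u\in B$
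and $\beta(w)$ for $w\in Y$ such that~$uw$ is an edge exactly when
$\alpha(u)\leq\beta(w)$. We need an approximate version of this description.

Two vertices \emph{cross in~$Y$} if each of them has at least~$2h$ neighbors in~$Y$
that are not adjacent to the other. The proof below adapts the binary search argument
used by Erg\"un et al.~\cite{EKKRV} to test monotonicity.

\begin{lemma}\label{lem:chain}
  Let~$B$ and~$Y$ be disjoint subsets of~$V$, let $s\geq1$ be an integer, and suppose
  that~$c$ pairs of vertices of~$B$ cross in~$Y$. There are a set $B^*\subseteq B$ of
  size at most $2c/s$ and real functions~$\alpha$ on~$B$ and~$\beta$ on~$Y$ with the
  following property. With at most
  \[
    2h|B|\,\bigl\lceil\log_2(1+|B|/s)\bigr\rceil+2s|Y|
  \]
  exceptions, a pair $(u,w)\in(B\setminus B^*)\times Y$ is an edge if and only if
  $\alpha(u)\leq\beta(w)$.
\end{lemma}
\begin{proof}
  Write $N_Y(u)=N(u)\cap Y$, and sort~$B$ by non-increasing $|N_Y(u)|$. Cut this list
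  into $t=\lfloor|B|/s\rfloor$ consecutive blocks of size~$s$ and a shorter
  remainder. In the $j$th block, choose a \emph{pivot}~$u_j$ that crosses the fewest
  vertices of~$B$. Let~$B^*$ be the set of vertices of~$B$ that cross a pivot. By
  averaging in each block, $|B^*|\leq2c/s$.

  Let $\alpha(u)$ be the number of pivots that are equal to~$u$ or precede it. Fix a
  binary search that identifies an element of $\{0,\dots,t\}$ by at most
  $\lceil\log_2(t+1)\rceil$ questions of the form ``is it at least~$j$?''. For
  $w\in Y$, let $\beta(w)$ be the output of this search when question~$j$ is answered
  positively exactly if~$w$ is adjacent to~$u_j$.

  The function~$\alpha$ takes each value at most~$2s$ times, so at most $2s|Y|$ pairs
  satisfy $\alpha(u)=\beta(w)$. Now fix $u\in B\setminus B^*$, and let $(u,w)$ be an
  exception with $\alpha(u)\neq\beta(w)$. Let~$j$ be the first question at which the
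  search for~$w$ departs from the truthful search for~$\alpha(u)$.
  \begin{itemize}
  \item If $\beta(w)<j\leq\alpha(u)$, then $w\in N_Y(u)\setminus N_Y(u_j)$ and
    $|N_Y(u)|\leq|N_Y(u_j)|$.
  \item If $\alpha(u)<j\leq\beta(w)$, then $w\in N_Y(u_j)\setminus N_Y(u)$ and
    $|N_Y(u_j)|\leq|N_Y(u)|$.
  \end{itemize}
  In both cases~$w$ lies in the smaller of the two set differences, which has fewer
  than~$2h$ elements because~$u$ and~$u_j$ do not cross. So each question in the
  search for~$\alpha(u)$ accounts for at most~$2h$ exceptions.
\end{proof}

\section{Components of a sample}\label{sec:split}

In this section, $D\subseteq V$ is a set with $|D|>d$. A set $U\subseteq D$ is
\emph{splittable} if it has a partition into parts of size at most $\frac9{10}|D|$
with at most $2d|D|$ edges between different parts.

\begin{lemma}\label{lem:split}
  If $U\subseteq D$ is not splittable and~$S$ is a sample, then with probability at
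  least $1-m^{-10}$, the graph $G[S\cap U]$ has a component with more than
  $2|D|/(3h)$ vertices.
\end{lemma}
\begin{proof}
  We may assume that~$S$ contains two independent random subsets~$S_1$ and~$S_2$
  of~$U$, which include each vertex of~$U$ independently with probabilities $1/(10h)$
  and $9/(10h)$ respectively. Number the vertices of~$U$. For $u\in U$, let $c(u)$ be
  the least vertex of~$S_1$ in the component of~$u$ in $G[S_1\cup\{u\}]$, with
  $c(u)=\infty$ if there is none. Partition~$U$ according to the value of~$c$, except
  that the vertices with $c(u)=\infty$ form singletons. Charge each edge between
  different parts to an end at which~$c$ is largest.

  We show that a fixed vertex~$u$ is charged more than~$d$ times with probability at
  most $m^{-1000}$. We may assume that~$u$ has more than~$d$ neighbors in~$U$. Expose
  $S_1\setminus N[u]$. For $w\in N(u)\cap U$, let $c'(w)$ be the least vertex of
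  $S_1\setminus N[u]$ that is connected to~$w$ in
  $G[(S_1\setminus N[u])\cup\{w\}]$, or~$\infty$ if there is none. Sort
  $N(u)\cap U$ by non-decreasing~$c'$. With probability at least
  $1-e^{-d/(10h)}\geq1-m^{-1000}$, one of the first~$d$ vertices of this list,
  say~$w_0$, is in~$S_1$. In that case, $c(u)$ is finite and $c(u)\leq c'(w_0)$.
  If~$uw$ is charged to~$u$, then $c(w)<c(u)$, so a path from~$w$ to~$c(w)$ in
  $G[S_1\cup\{w\}]$ has no vertex in $S_1\cap N[u]$. Hence
  $c'(w)\leq c(w)<c'(w_0)$, and~$w$ is among the first~$d$ vertices of the list.

  By Markov's inequality, with probability at least $1-m^{-999}$, at most $|D|/m$
  vertices are charged more than~$d$ times. There are then at most
  $d|D|+n|D|/m\leq2d|D|$ edges between different parts. As~$U$ is not splittable,
  some part has more than $\frac9{10}|D|$ vertices. All of them belong to or have a
  neighbor in one component of $G[S_1]$. The expected number of them in~$S_2$ is at
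  least $0.81|D|/h$. By the Chernoff bound, this number exceeds $2|D|/(3h)$ with
  probability at least $1-e^{-|D|/(100h)}\geq1-m^{-100}$.
\end{proof}

\section{Separators in chordal graphs}\label{sec:sep}

This section is deterministic. We start with two standard facts.

\begin{prop}\label{prop:facts}
  Let~$A$ be a non-empty connected set of vertices in a chordal graph.
  \begin{enumerate}[(i)]
  \item If~$C$ is connected and anticomplete to~$A$, then $N(A)\cap N(C)$ is a
    clique.
  \item If $Q\subseteq N(A)$ is a clique, then some vertex of~$A$ is complete to~$Q$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For~(i), two non-adjacent vertices of $N(A)\cap N(C)$, joined by shortest paths
  through~$A$ and through~$C$, would give a hole. For~(ii), represent the graph by
  subtrees of a tree~\cite{Gavril}. The union of the subtrees of~$A$ is a subtree.
  Together with the subtrees of~$Q$, it forms a pairwise intersecting family, which
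  has a common point by the Helly property.
\end{proof}

The next lemma gives a sequence of separators that leads from a given clique to a
balanced one.

\begin{lemma}\label{lem:path}
  Let~$F$ be a chordal graph with a simplicial vertex~$\rho$, and let
  $U=V(F)\setminus N[\rho]$. There are an integer $k\geq0$, connected sets
  \[
    \{\rho\}\subseteq C_1\subseteq\dots\subseteq C_k
    \qquad\text{and}\qquad
    U\supseteq A_1\supseteq\dots\supseteq A_k,
  \]
  vertices $a_i\in C_i$ and $b_i\in A_i$, and cliques $Q_0=N(\rho),Q_1,\dots,Q_k$ of
  $F-\rho$ with the following properties.
  \begin{enumerate}[(i)]
  \item For $1\leq i\leq k$, the sets~$C_i$ and~$A_i$ are anticomplete and have the
    same neighborhood~$\sigma_i$, to which~$a_i$ and~$b_i$ are complete.
  \item For $1\leq i\leq k$, we have $\sigma_i\subseteq Q_{i-1}\cap Q_i$ and
    $b_i\in Q_i$. If $i\geq2$, then $a_i\in Q_{i-1}$.
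  \item Every component of $F[U\setminus Q_k]$ has at most $|U|/2$ vertices.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If every component of $F[U]$ has at most $|U|/2$ vertices, take $k=0$. Otherwise,
  there is a connected set $A\subseteq U$ such that $|A|>|U|/2$ and $N(A)$ is a
  clique. Choose~$A$ minimal. By Proposition~\ref{prop:facts}(ii), some $z\in A$ is
  complete to~$N(A)$. Let~$Q$ be the clique $N(A)\cup\{z\}$. A component of
  $F[U\setminus Q]$ is either disjoint from~$A$, or a proper subset of~$A$ whose
  neighborhood lies in~$Q$. In both cases it has at most $|U|/2$ vertices.

  Let~$A_1$ be the component of~$z$ in $F[U]$, and let $a_1=\rho$. We maintain the
  following: $A_i$ is connected and contains~$z$, the set $\sigma_i=N(A_i)$ is a
  clique, and $a_i\notin A_i\cup\sigma_i$ is complete to~$\sigma_i$. We let~$C_i$ be
  the component of~$a_i$ in $F-\sigma_i$. Then~$C_i$ is anticomplete to~$A_i$ and
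  $N(C_i)=\sigma_i$. All this holds for $i=1$, and $\sigma_1\subseteq Q_0$.

  Suppose first that~$z$ is not complete to~$\sigma_i$. Let~$X_i$ be the set of
  vertices of~$A_i$ that are complete to~$\sigma_i$; it is non-empty by
  Proposition~\ref{prop:facts}(ii). Let~$A_{i+1}$ be the component of~$z$ in
  $F[A_i\setminus X_i]$, so that $\sigma_{i+1}\subseteq\sigma_i\cup X_i$. Since no
  vertex of~$A_{i+1}$ is complete to~$\sigma_i$, the same proposition gives a vertex
  $a_{i+1}\in\sigma_i$ with no neighbor in~$A_{i+1}$. This vertex is complete
  to~$\sigma_{i+1}$, which is therefore a clique by
  Proposition~\ref{prop:facts}(i). It follows that $Q_i=\sigma_i\cup\sigma_{i+1}$ is
  a clique. As~$A_i$ is connected, we can choose $b_i\in X_i\cap\sigma_{i+1}$.
  Finally, $C_i$ avoids~$\sigma_{i+1}$ and contains a neighbor of~$a_{i+1}$, so
  $C_i\subseteq C_{i+1}$.

  The sets~$A_i$ decrease strictly, so~$z$ is eventually complete to~$\sigma_i$. We
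  then stop, and set $k=i$, $b_k=z$ and $Q_k=Q$. It remains to check that
  $\sigma_k\subseteq Q$. The connected set~$C_k$ avoids $N[z]\supseteq N(A)$ and
  contains $\rho\notin A$, so it is anticomplete to~$A$. Hence $\sigma_k=N(C_k)$
  avoids~$A$. Since $\sigma_k\subseteq N(z)$, we get $\sigma_k\subseteq N(A)$.
\end{proof}

\section{Decomposing along a path}\label{sec:step}

\begin{definition}
  A \emph{piece} is a pair $(D,K)$ of disjoint subsets of~$V$ such that~$K$ is a
  near-clique.
\end{definition}

One should think of~$D$ as a set that is still to be processed, and of~$K$ as the
clique to which it will be attached. The following lemma replaces a piece by an
interval graph and smaller pieces.

\begin{lemma}\label{lem:step}
  Let $(D,K)$ be a piece with $|D|>d$. There are a partition
  $D=P\cup D_1\cup D_2\cup\cdots$ with $|D_j|\leq\frac9{10}|D|$ for all~$j$, an
  interval graph~$H$ on $K\cup P$, and near-cliques $K_j\subseteq K\cup P$ such that
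  $K,K_1,K_2,\dots$ are cliques of~$H$, and such that there are
  $O(d|D|+m\,\nu(D))$ pairs of the following two kinds:
  \begin{enumerate}[(a)]
  \item pairs within $K\cup P$, but not within~$K$, on which~$G$ and~$H$ differ;
  \item edges of~$G$ between some~$D_j$ and $(D\cup K)\setminus(D_j\cup K_j)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:path} to a typical sample, and locate the other vertices
  with respect to the resulting separators. The vertices that lie along this path
  receive intervals. The others are grouped according to the place at which they hang
  from it.

  Let~$G'$ be obtained from $G[D\cup K]$ by adding a new vertex~$\rho$ with
  neighborhood~$K$. In this proof, $N(\cdot)$ and $N[\cdot]$ refer to~$G'$. Given
  $S\subseteq V$, write $S'=(S\cap(D\cup K))\cup\{\rho\}$. The \emph{test sets}
  of~$S$ are~$K$ and the sets
  \[
    T(v,x,y)=N^+[v]\cap N[x]\cap N[y]
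  \]
  such that $v,x,y\in S'\setminus\{\rho\}$ and $v,x,y\in T(v,x,y)$. A vertex
  $u\in D$ is \emph{bad} if there are $a,b\in S'$ and a test set~$T$ with the
  following property: $a$ lies in a component~$C$ of
  $G'[S'\setminus(N[u]\cup N[b])]$, and the set
  \begin{equation}\label{eq:bad}
    \bigl(N(u)\cap N(C)\bigr)\setminus T
  \end{equation}
  has more than~$d$ vertices, none of which is in~$S$.

  \begin{claim}\label{claim:sample}
    There is a set $S\subseteq V$ with the following properties.
    \begin{enumerate}[(S1)]
    \item $S$ is good, and $\Gamma_S[D\setminus W_S]$ has at most $10^4\nu(D)$ edges.
    \item $S\cap K$ is a clique, and at most~$d$ vertices of~$K$ have a non-neighbor
      in $S\cap K$.
    \item $|S|\leq2m$ and $|S\cap D|\leq4|D|/(3h)$.
    \item If~$T$ is a test set and every component of $G[S\cap(D\setminus T)]$ has at
      most $2|D|/(3h)$ vertices, then $D\setminus T$ is splittable.
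    \item At most~$h$ vertices are bad.
    \end{enumerate}
  \end{claim}
  \begin{proof}
    Let~$S$ be a sample. By Lemma~\ref{lem:near}, $S\cap K$ is a clique with
    probability at least $e^{-6}>2\cdot10^{-3}$. By Lemma~\ref{lem:conflict} and
    Markov's inequality, (S1) fails with probability less than $2\cdot10^{-4}$. It
    suffices to show that the remaining conditions fail with probability~$o(1)$.

    By Lemma~\ref{lem:near}, the expected number of vertices counted in~(S2) is at
    most $6h=o(d)$. Property~(S3) follows from the Chernoff bound. For~(S4), note
    that if $v,x,y\in T(v,x,y)$, then the event $\{v,x,y\}\subseteq S$ is independent
    of $S\cap(D\setminus T(v,x,y))$. By Lemma~\ref{lem:split}, the expected number of
    test sets violating~(S4) is thus at most
    $(1+\mathbf E|S|^3)\,m^{-10}=o(1)$.

    For~(S5), fix $u\in D$, the vertices~$a$ and~$b$, and the at most three vertices
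    that define~$T$. Condition on these at most five vertices being in~$S'$, and
    expose $S\setminus N(u)$. This determines the set~\eqref{eq:bad}, which is a
    subset of~$N(u)$. If it has more than~$d$ vertices, then it avoids~$S$ with
    probability at most $e^{-d/h}$. So~$u$ is bad with probability
    $O(m^5e^{-d/h})=o(1/m)$, and the expected number of bad vertices is~$o(h)$.
  \end{proof}

  Fix such a set~$S$. The vertex~$\rho$ is simplicial in $F=G'[S']$ by~(S2), so~$F$
  is chordal. Apply Lemma~\ref{lem:path} to~$F$, where $U=S\cap D$, and keep its
  notation. For $1\leq i\leq k$, let~$v_i$ be the first vertex of~$Q_i$ in the order
  of Lemma~\ref{lem:containers}. Set $T_0=\kappa_0=K$, and for $1\leq i\leq k$ set
  \[
    \kappa_i=\kappa(v_i),\qquad
    T_i=\begin{cases}
      T(v_i,b_i,a_{i+1})&\text{if }i<k,\\
      T(v_k,b_k,b_k)&\text{if }i=k.
    \end{cases}
  \]
  Each~$T_i$ is a test set that contains~$Q_i$, and $|T_i\setminus\kappa_i|\leq d$.
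  By Lemma~\ref{lem:path}(iii), (S3) and~(S4), the set $D\setminus T_k$ is
  splittable.

  We set aside a small set $R\subseteq D\cup K$. It consists of the vertices of
  $D\cup K$ that lie in $S\cup W_S\cup(T_k\setminus\kappa_k)$, the bad vertices, and
  the vertices of~$K$ with a non-neighbor in $S\cap K$. As $m\leq h$, we have
  $|R|=O(d)$. Let
  \[
    Z=(D\cup K)\setminus R\qquad\text{and}\qquad M_i=T_i\cap\kappa_i\cap Z .
  \]
  Each~$M_i$ is a near-clique, $M_0=K\cap Z$, and $M_k=T_k\cap Z$.

  We now locate the vertices $w\in Z$. If $w\in K$, set $\ell(w)=0$. Otherwise, let
  $\ell(w)$ be the least $i\geq1$ with $w\in N(C_i)$, or $k+1$ if there is none. Let
  $r(w)$ be the largest $i\geq1$ with $w\in N(A_i)$, or~$0$ if there is none. Thus,
  for $1\leq i\leq k$, the conditions $\ell(w)\leq i$ and $r(w)\geq i$ mean that
  $w\in N(C_i)$ and $w\in N(A_i)$ respectively. Since $b_i\in A_i$ and
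  $a_{i+1}\in C_{i+1}$, the definition of~$T_i$ gives, for $0\leq i\leq k$,
  \begin{equation}\label{eq:M}
    w\in M_i\quad\Longrightarrow\quad \ell(w)\leq i+1\ \text{ and }\ r(w)\geq i .
  \end{equation}

  \begin{claim}\label{claim:neighbors}
    Let $u\in D\cap Z$ and $0\leq i\leq k$.
    \begin{enumerate}[(i)]
    \item If $\ell(u)>i$, then at most~$2d$ neighbors $w\in Z\setminus M_i$ of~$u$
      satisfy $\ell(w)\leq i$.
    \item If $r(u)\leq i$, then at most~$2d$ neighbors $w\in Z\setminus M_i$ of~$u$
      satisfy $r(w)>i$.
    \end{enumerate}
  \end{claim}
  \begin{proof}
    Assertion~(i) is trivial for $i=0$, so let $i\geq1$. By
    Lemma~\ref{lem:path}(i), the set~$C_i$ is the component of~$a_i$ in $F-N[b_i]$.
    It avoids~$N[u]$, so it is also a component of
    $G'[S'\setminus(N[u]\cup N[b_i])]$. The vertices of~$S$ in $N(C_i)$ form the set
    $\sigma_i\subseteq T_i$. Since~$u$ is not bad, $(N(u)\cap N(C_i))\setminus T_i$
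    has at most~$d$ vertices. We conclude using $|T_i\setminus\kappa_i|\leq d$.

    Assertion~(ii) is trivial for $i=k$. For $i<k$, the same argument applies
    to~$A_{i+1}$, which is the component of~$b_{i+1}$ in $F-N[a_{i+1}]$, because
    $\sigma_{i+1}\subseteq T_i$.
  \end{proof}

  A vertex $w\in Z$ is \emph{spinal} if $\ell(w)\leq r(w)$ or $w\in M_k$, and
  \emph{hanging} otherwise. For a spinal vertex~$w$, let~$I_w$ be the smallest real
  interval that contains the integers~$j$ with $\ell(w)\leq j\leq r(w)$ and the
  numbers $i+\frac12$ with $w\in M_i$. By~\eqref{eq:M}, either~$I_w$ is
  $[\ell(w),r(w)]$, possibly extended by~$\frac12$ on one or both sides, or
  $I_w=\{k+\frac12\}$ and $\ell(w)=k+1$. A number $i+\frac12$ is an end of~$I_w$ only
  if $w\in M_i$. The vertices of $K\cap Z$ are spinal and their intervals
  contain~$0$, whereas the other intervals lie in $[1,k+\frac12]$.

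  For $0\leq i<k$, let~$B_i$ be the set of spinal vertices whose interval starts
  at~$i+1$, and let~$Y_i$ be the set of those whose interval ends at $i+\frac12$. Then
  \begin{equation}\label{eq:BY}
    B_i\subseteq D\cap N(A_{i+1}),\qquad Y_i\subseteq M_i,\qquad
    Y_i\cap N(A_{i+1})=\varnothing .
  \end{equation}
  A pair of spinal vertices is \emph{deferred} if it has one end in~$B_i$ and the
  other in~$Y_i$ for some~$i$. It is \emph{wrong} if it is an edge and the two
  intervals are disjoint, or if it is a non-edge and they intersect.

  \begin{claim}\label{claim:spine}
    There are $O(d|D|)$ wrong pairs that are neither deferred nor within~$K$.
  \end{claim}
  \begin{proof}
    Consider first a non-edge~$uw$ with $u\in D$ and $I_u\cap I_w\neq\varnothing$.
    Suppose that the intervals share an integer~$j$. Then $j\geq1$ and
    $u,w\in N(C_j)\cap N(A_j)$, so $G'[S'\cup\{u,w\}]$ has a hole by
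    Proposition~\ref{prop:facts}(i). As $w\notin R$, the vertex~$\rho$ is simplicial
    in this graph and is not on the hole. Hence~$uw$ is an edge of $\Gamma_S-W_S$,
    which leaves at most~$h$ choices of~$w$ for each~$u$. If the intervals share no
    integer, then they meet in a single point $i+\frac12$. This point is an end of
    both, since the only possible one-point interval of this form is $\{k+\frac12\}$
    and no interval extends beyond it. So~$u$ and~$w$ lie in the near-clique~$M_i$.
    This gives at most~$2h$ further choices of~$w$ for each~$u$.

    Now consider an edge~$uw$ such that~$I_w$ lies strictly to the left of~$I_u$. Then
    $u\in D$. Put $i=\ell(u)-1$, so that~$I_u$ starts at $i+\frac12$ or at~$i+1$. We
    have $I_w\neq\{k+\frac12\}$, so $\ell(w)\in I_w$ and $\ell(w)\leq i$. By
    Claim~\ref{claim:neighbors}(i), we have $w\in M_i$ for all but~$2d$ choices
    of~$w$. In that case $i+\frac12\in I_w$. Hence~$I_w$ ends at $i+\frac12$ and~$I_u$
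    starts at~$i+1$, which means that the pair is deferred.
  \end{proof}

  The deferred pairs will be handled by Lemma~\ref{lem:chain}, thanks to the
  following observation.

  \begin{claim}\label{claim:cross}
    If $u,u'\in B_i$ cross in~$Y_i$, then~$uu'$ is an edge of
    $\Gamma_S[D\setminus W_S]$.
  \end{claim}
  \begin{proof}
    Let~$X$ be a sample. With probability at least $1-e^{-2}$, it contains a vertex
    $w\in Y_i\cap N(u)\setminus N(u')$. Since~$Y_i$ is a near-clique, $w$ has at
    least~$h$ neighbors in $Y_i\cap N(u')\setminus N(u)$, and~$X$ contains one of them,
    say~$w'$, with conditional probability at least $1-e^{-1}$. By~\eqref{eq:BY}, the
    path $uww'u'$ and a shortest path from~$u'$ to~$u$ with interior in
    $A_{i+1}\subseteq S$ then form a hole. Finally,
    $(1-e^{-2})(1-e^{-1})>\frac13$.
  \end{proof}

  Apply Lemma~\ref{lem:chain} to each pair $(B_i,Y_i)$ with
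  $s=\lceil|D|/m\rceil\leq2|D|/m$, and let~$B^*$ be the union of the resulting
  sets~$B_i^*$. The sets~$B_i$ are pairwise disjoint, and so are the sets~$Y_i$. By
  Claim~\ref{claim:cross} and~(S1),
  \begin{equation}\label{eq:Bstar}
    |B^*|\cdot|D|=O(m\,\nu(D)).
  \end{equation}
  The total number of exceptions in these applications is at most
  \begin{equation}\label{eq:exceptions}
    2h|D|\,\lceil\log_2(1+m)\rceil+2sn=O(d|D|).
  \end{equation}
  For each~$i$, rescale the functions~$\alpha$ and~$\beta$ by a common increasing map
  into the open interval $(i+\frac12,i+1)$. Extend~$I_u$ to the left up to $\alpha(u)$
  for $u\in B_i$, and extend~$I_w$ to the right up to $\beta(w)$ for $w\in Y_i$. Now
  $I_u$ and~$I_w$ intersect exactly when $\alpha(u)\leq\beta(w)$. Only deferred pairs
  are affected, because any other interval that meets $(i+\frac12,i+1)$ contains
  $[i+\frac12,i+1]$.

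  Let~$P$ be the set of spinal vertices in $D\setminus B^*$. Give the interval
  $\{0\}$ to each vertex of $K\cap R$, and let~$H$ be the resulting interval graph on
  $K\cup P$. The set~$K$ is a clique of~$H$. By Claim~\ref{claim:spine},
  \eqref{eq:exceptions} and $|R|=O(d)$, there are $O(d|D|)$ pairs of kind~(a).

  It remains to define the new pieces. For $0\leq i\leq k$, let~$U_i$ be the set of
  hanging vertices~$u$ with $r(u)=i$.

  \begin{claim}\label{claim:hanging}
    If $u\in U_i$, then all but at most~$4d$ neighbors of~$u$ in~$Z$ are spinal
    vertices of~$M_i$ or lie in $U_0\cup\dots\cup U_i$.
  \end{claim}
  \begin{proof}
    We have $r(u)=i<\ell(u)$, so both parts of Claim~\ref{claim:neighbors} apply. With
    at most~$4d$ exceptions, a neighbor $w\in Z$ with $\ell(w)\leq i$ or $r(w)>i$ lies
    in~$M_i$, and it then satisfies $\ell(w)\leq r(w)$ by~\eqref{eq:M}. Any other
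    neighbor $w\in Z$ satisfies $r(w)\leq i<\ell(w)$. If~$w$ is hanging, it lies in
    $U_0\cup\dots\cup U_i$. If it is spinal, then $w\in M_k$, which forces $r(w)=k$
    and $i=k$.
  \end{proof}

  The hanging vertices lie in the splittable set $D\setminus T_k$. Fix a partition
  that shows it to be splittable. The pieces $(D_j,K_j)$ are of two types.
  \begin{itemize}
  \item For each~$i$ and each part~$U'$ of this partition, we take
    $D_j=U_i\cap U'$ and $K_j=M_i\cap(K\cup P)$. This near-clique is a clique of~$H$,
    as all its intervals contain $i+\frac12$.
  \item For each $u\in(D\cap R)\cup B^*$, we take $D_j=\{u\}$ and $K_j=K$.
  \end{itemize}
  These sets~$D_j$ partition $D\setminus P$, and each has size at most
  $\frac9{10}|D|$. At most $(|R|+|B^*|)|D|$ edges of kind~(b) have an end in
  $R\cup B^*$. Among the others, at most $2d|D|$ join two pieces within the same
  set~$U_i$, and at most $4d|D|$ do not, by Claim~\ref{claim:hanging}. (An edge
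  between~$U_i$ and~$U_{i'}$ with $i<i'$ is counted at its end in~$U_i$.) Together
  with~\eqref{eq:Bstar}, this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We first iterate Lemma~\ref{lem:step}.

\begin{prop}\label{prop:main}
  In the setting of Section~\ref{sec:near}, the graph~$G$ can be made chordal by
  changing $O(n^2\ln^2m/m)$ pairs.
\end{prop}
\begin{proof}
  Let $c\geq1$ be the implicit constant of Lemma~\ref{lem:step}. We prove the following
  by induction on $t\geq0$. If $(D,K)$ is a piece with $|D|\leq(10/9)^td$, then there
  is a chordal graph on $D\cup K$, in which~$K$ is a clique, that differs from~$G$ on
  at most
  \[
    c\,(t+1)\bigl(d|D|+m\,\nu(D)\bigr)
  \]
  pairs not within~$K$.

  If $|D|\leq d$, complete~$K$ and delete the at most $d|D|$ edges inside~$D$. The
  result is a split graph. Otherwise, apply Lemma~\ref{lem:step}, and let~$H_j$ be the
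  graph given by the induction hypothesis for $(D_j,K_j)$ and~$t-1$. Glue each~$H_j$
  to~$H$ along the clique~$K_j$. This gives a chordal graph on $D\cup K$. A pair not
  within~$K$ on which it differs from~$G$ is of kind~(a), is of kind~(b), or is counted
  for one of the graphs~$H_j$. The bound follows from~\eqref{eq:nu}.

  Apply this to the piece $(V,\varnothing)$. As $n/d\leq m$, we can take $t=O(\ln m)$.
  By~\eqref{eq:nu}, we have $dn+m\,\nu(V)=O(nh\ln m)$, and $h=n/m$.
\end{proof}

We can now prove the theorem. Let~$q$ be a large integer, and let~$G_0$ be a graph on
$n_0\geq q$ vertices in which a random set of~$q$ vertices induces a chordal graph with
probability at least~$\frac12$. We show that~$G_0$ can be made chordal by changing
$O(n_0^2\ln^2q/q)$ pairs. For $q=\lceil c'\epsilon^{-1}\ln^2(1/\epsilon)\rceil$ with a
large constant~$c'$, this is less than $\epsilon n_0^2$, as required.

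Set $m=\lfloor q/(12\cdot10^5)\rfloor$. Let~$G$ be obtained from~$G_0$ by replacing
every vertex with a clique of size~$m^2$. It has $n=mh$ vertices, where
$h=mn_0\geq m$. The union of $3\cdot10^5$ independent samples of~$G$ has expected size
at most~$q/4$, so it meets at most~$q$ of these cliques with probability at
least~$\frac34$. Given their number, the cliques that it meets form a uniformly random
set. Hence this union induces a chordal graph with probability at least
$\frac38>e^{-1}$. Grouping the samples into $10^5$ independent triples, we see that the
union of a triple induces a chordal graph with probability at least
$e^{-10^{-5}}\geq1-10^{-5}$. So~(H) holds.

By Proposition~\ref{prop:main}, some chordal graph differs from~$G$ on
$O(n^2\ln^2m/m)$ pairs. Restrict both graphs to a set that contains one uniformly
random vertex from each clique. We obtain~$G_0$ and a chordal graph that differs from
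it on $O(n_0^2\ln^2m/m)$ pairs in expectation. As $m=\Theta(q)$, the proof is complete.
\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
\setcounter{claim}{0}

The notation of the previous sections is no longer in force. We build a gadget that is
costly to make chordal, but whose holes are very unlikely to appear in a random set.
Almost all vertices of the gadget lie in cells on which we may place any graph. This
allows us to nest the construction, and the costs of the levels add up.

Let~$k$ be a large integer, let $\lambda=\lceil5\log_2k\rceil$, and let~$t$ be a
positive multiple of~$k^k$.

\begin{definition}
  Let~$\Lambda$ be a $k$-regular graph, and let~$J$ be a graph on $b\geq k^2t$ vertices,
  where~$k$ divides~$b$. The graph $\Lambda*J$ is built as follows.
  \begin{enumerate}
  \item For each vertex~$x$ of~$\Lambda$, take a clique~$Z_x$ of size~$b$, called a
    \emph{hub}.
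  \item For each edge~$xy$ of~$\Lambda$, take two new cliques $P,P'$ of size~$b/k$,
    called \emph{ports}, and~$\lambda$ new cliques $L_1,\dots,L_\lambda$ of size~$t$,
    called \emph{links}. Make every two consecutive terms of the sequence
    \[
      Z_x,\ P,\ L_1,\ \dots,\ L_\lambda,\ P',\ Z_y
    \]
    complete to each other.
  \item For each of these $\lambda+3$ consecutive pairs, add a copy of~$J$, called a
    \emph{cell}, that is complete to both cliques of the pair.
  \end{enumerate}
  Hubs, ports, links and cells are the \emph{parts} of $\Lambda*J$. Each part that is not
  a hub \emph{belongs} to the edge of~$\Lambda$ for which it was created.
\end{definition}

If~$\Lambda$ has~$e$ edges, then the cells contain $(\lambda+3)eb$ vertices. The other
parts contain
\begin{equation}\label{eq:overhead}
  \frac{4eb}{k}+e\lambda t\leq\frac2k\cdot(\lambda+3)eb
\end{equation}
vertices.

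\begin{claim}\label{claim:far}
  Every chordal graph~$H$ on the vertices of $\Lambda*J$ differs from $\Lambda*J$ on at
  least $ebt/4$ pairs whose ends lie in different parts.
\end{claim}
\begin{proof}
  Let~$\Delta$ be the number of such pairs. Call a pair of distinct parts \emph{heavy} if
  one of them is a hub or a cell, or if both are ports. The product of the two sizes is at
  least~$bt$ for a heavy pair, and at least~$kbt$ for a pair of hubs. Choose a uniformly
  random representative in each part, independently. A heavy pair is \emph{altered} if~$H$
  and $\Lambda*J$ differ on its representatives.

  For each altered pair of hubs $Z_x,Z_y$, delete from~$\Lambda$ the at most~$2k$ edges
  incident to~$x$ or~$y$. For each other altered pair, delete the at most two edges to
  which its parts belong. The expected number of deleted edges is at most $2\Delta/(bt)$.

  Suppose that a cycle of~$\Lambda$ survives. No heavy pair is altered among the hubs on
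  this cycle and the parts that belong to its edges. Let~$z$ represent a hub on the cycle,
  and let~$p$ and~$p'$ represent the two ports next to it on the cycle. In~$H$, the
  vertex~$z$ is adjacent to~$p$ and~$p'$, which are not adjacent to each other. Going
  around the cycle from~$p$ to~$p'$, alternately through representatives of cells and of
  cliques, gives a path of~$H$ whose inner vertices are not in~$N_H[z]$. A shortest such
  path forms a hole of~$H$ with~$z$, a contradiction.

  So the surviving edges always form a forest. As~$\Lambda$ has $2e/k$ vertices, at
  least~$e/2$ edges are deleted. Hence $2\Delta/(bt)\geq e/2$.
\end{proof}

By a theorem of Erd\H{o}s and Sachs~\cite{ES}, for all $k\geq4$ and $g\geq3$ there is a
$k$-regular graph of girth at least~$g$ with at most~$k^g$ vertices. For $1\leq j\leq k$,
let~$\Lambda_j$ be such a graph for $g=g_j=2^{j+1}$, and let~$e_j$ be its number of edges.
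Let $s\geq k^2$ be an integer. Define~$G_{k+1}$ to be the edgeless graph on~$st$ vertices,
and set
\[
  G_j=\Lambda_j*G_{j+1}\qquad\text{for }j=k,k-1,\dots,1 .
\]
This is well defined, since $|V(G_{j+1})|$ is a multiple of~$k^j$. Let $G=G_1$ and
$n=|V(G)|$. The construction places $N_j=\prod_{i<j}(\lambda+3)e_i$ disjoint copies of~$G_j$
in~$G$. Since $(\lambda+3)e_i\leq k^{2g_i}$, we have $N_j\leq k^{2^{j+2}}$.
By~\eqref{eq:overhead} and $(1+2/k)^k<8$,
\begin{equation}\label{eq:mass}
  n/8\leq N_j\,|V(G_j)|\leq n\qquad\text{for }1\leq j\leq k+1 .
\end{equation}

Apply Claim~\ref{claim:far} to every copy of every~$G_j$ with $j\leq k$. No pair is counted
twice. Therefore every chordal graph on~$V(G)$ differs from~$G$ on at least
\begin{equation}\label{eq:distance}
  \sum_{j=1}^kN_j\,e_j\,|V(G_{j+1})|\,\frac t4
  =\frac{t}{4(\lambda+3)}\sum_{j=1}^kN_{j+1}|V(G_{j+1})|
  \geq\gamma\,nt
\end{equation}
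pairs, where $\gamma=k/(32(\lambda+3))$.

\begin{claim}\label{claim:hidden}
  If $q\leq n/(2t)$, then a uniformly random set~$X$ of~$q$ vertices of~$G$ induces a
  chordal graph with probability greater than~$\frac12$.
\end{claim}
\begin{proof}
  In a copy of~$G_j$, call an edge of~$\Lambda_j$ \emph{open} if~$X$ meets all its~$\lambda$
  links. Suppose that the open edges form a forest in every copy. We show by downward
  induction on~$j$ that~$X$ induces a chordal graph in each copy of~$G_j$. The graph induced
  by~$X$ on the hubs, ports and links is obtained from a forest by replacing vertices with
  cliques, so it is chordal. The graph induced by~$X$ on a cell is chordal by induction. It
  is complete to a clique and has no other neighbors in the copy, so adding it preserves
  chordality.

  Any~$a$ given links are all met by~$X$ with probability at most $t^a(q/n)^a\leq2^{-a}$.
  The graph~$\Lambda_j$ has at most $k^{g_j+i}$ cycles of length~$i$, and none with $i<g_j$.
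  Using $N_j\leq k^{2g_j}$ and $2^{-\lambda}\leq k^{-5}$, the probability that some cycle is
  open is at most
  \[
    \sum_{j=1}^kN_j\sum_{i\geq g_j}k^{g_j+i}\,2^{-\lambda i}
    \leq\sum_{j=1}^kk^{3g_j}\cdot2k^{-4g_j}<\frac12 .\qedhere
  \]
\end{proof}

It remains to choose the parameters. Given a small $\epsilon>0$, set
\[
  k=\left\lfloor\tfrac12\log_2\log_2(1/\epsilon)\right\rfloor
  \qquad\text{and}\qquad
  s=\left\lfloor\frac{\gamma}{8\epsilon N_{k+1}}\right\rfloor .
\]
Then $N_{k+1}\leq k^{2^{k+3}}=\epsilon^{-o(1)}$, so $s\geq k^2$ when~$\epsilon$ is small
enough. By~\eqref{eq:mass} with $j=k+1$,
\[
  \frac{\gamma}{16\epsilon}\leq sN_{k+1}\leq\frac nt\leq8sN_{k+1}\leq\frac\gamma\epsilon .
\]
The upper bound and~\eqref{eq:distance} show that~$G$ is $\epsilon$-far from being chordal.
The lower bound and Claim~\ref{claim:hidden} then give $q(\epsilon)>\gamma/(32\epsilon)$. As
$\gamma=\Theta(k/\ln k)$, this proves Theorem~\ref{thm:lower}. Since~$t$ is an arbitrary
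multiple of~$k^k$, the graph~$G$ can be taken arbitrarily large.
\qed

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and A.~Shapira.
A characterization of the (natural) graph properties testable with one-sided error.
\emph{SIAM J. Comput.}, 37:1703--1727, 2008.

\bibitem{BS1}
E.~Blais and C.~Seth.
Testing graph properties with the container method.
arXiv:2308.03289, 2023.

\bibitem{BS2}
E.~Blais and C.~Seth.
New graph and hypergraph container lemmas with applications in property testing.
arXiv:2403.18777, 2024.

\bibitem{Dirac}
G.~A. Dirac.
On rigid circuit graphs.
\emph{Abh. Math. Sem. Univ. Hamburg}, 25:71--76, 1961.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{EKKRV}
F.~Erg\"un, S.~Kannan, R.~Kumar, R.~Rubinfeld, and M.~Viswanathan.
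Spot-checkers.
\emph{J. Comput. System Sci.}, 60:717--751, 2000.

\bibitem{FR}
N.~Fiat and D.~Ron.
On efficient distance approximation for graph properties.
arXiv:2001.01452, 2020.

\bibitem{Gavril}
F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B}, 16:47--56, 1974.

\bibitem{GRE}
J.~R. Gilbert, D.~J. Rose, and A.~Edenbrandt.
A separator theorem for chordal graphs.
\emph{SIAM J. Algebraic Discrete Methods}, 5:306--313, 1984.

\bibitem{GS}
L.~Gishboliner and A.~Shapira.
Efficient removal without efficient regularity.
arXiv:1709.08159, 2017.

\bibitem{survey}
L.~Gishboliner and A.~Shapira.
Polynomial property testing.
arXiv:2508.16878, 2025.

\bibitem{GT}
L.~Gishboliner and I.~Tomon.
Polynomial removal lemmas for ordered graphs.
arXiv:2110.03577, 2021.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
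Wiley, 2000.

\bibitem{dJ}
R.~de~Joannis~de~Verclos.
Chordal graphs are easily testable.
arXiv:1902.06135, 2019.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26:362--391, 1983.

\bibitem{Sohler}
C.~Sohler.
Almost optimal canonical property testers for satisfiability.
In \emph{Proc. 53rd IEEE Symposium on Foundations of Computer Science}, 2012.

\end{thebibliography}

\end{document}
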